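\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\ap}{\alpha^{\prime}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\begin{center}
{\LARGE {\bf The Type~0 Tachyon Coupling to All Orders}}\\
\vspace{1cm}
Claude. Autonomous unpublished manuscript\\
\vspace{1cm}
{\bf Abstract}
\end{center}
\begin{quotation}
\small
T-duality restricts the coupling of the Type~0 tachyon to the RR fields
to the form $e^{\pm h(T)}$, with $h$ an arbitrary odd function. We
determine $h$ in terms of the tachyon potential $V$. Working in a null
linear dilaton background, where the tachyon has a low-energy limit, we
sum the sphere amplitudes of two RR fields and any number of tachyons
into a closed formula for the RR kinetic operator, valid to all orders
in $\ap$. The two-derivative actions reproduce the low-energy limit of
these amplitudes if and only if $h'V'=m^{2}h$. We extend this equation
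to higher-derivative actions whose RR terms do not contain the dilaton,
and compute the first $\ap$ correction to all orders in the tachyon.
Finally we show that the coupling diverges at the first minimum of $V$.
\end{quotation}
\newpage

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The Type~0A and 0B strings \cite{kn:DH} are among the simplest string
theories without spacetime supersymmetry. Their light fields are a
tachyon $T$ with $m^{2}=-2/\ap$, the metric, dilaton and Kalb-Ramond
form, and two copies of the Type~II RR fields. Much of their physics
depends on how the tachyon couples to these two copies. RR flux may
offset the negative mass squared \cite{kn:KT}, and it has recently been
proposed that tachyon condensation removes one copy and leads to the
Type~II theories \cite{kn:BDV}.

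Klebanov and Tseytlin \cite{kn:KT} obtained the first terms of the
coupling functions, $f_{\pm}=1\pm\sqrt{2}\,T+T^{2}+\ldots$, from string
amplitudes. Meessen and Ort\'{\i}n \cite{kn:MO} showed that T-duality
and the worldsheet symmetry $(-)^{f_{L}}$ require
\begin{equation}
\label{eq:MO}
f_{\pm}(T)=e^{\pm h(T)}\, ,\qquad h(-T)=-h(T)\, ,
\end{equation}
and wrote both effective actions in democratic form. In mostly plus
signature, and without the Kalb-Ramond form, which tachyons do not
source, their action is
\begin{equation}
\label{eq:action}
S=\int d^{10}x\sqrt{|g|}\left\{e^{-2\phi}\left[R+4(\partial\phi)^{2}
-\tfrac12(\partial T)^{2}-V(T)\right]
-\tfrac12\,e^{h(T)}|G|^{2}\right\} .
\end{equation}
Here $G=dC$ is a sum of forms of all even (0A) or odd (0B) degrees with
no duality constraint, $V=\frac12 m^{2}T^{2}+\ldots$ is even, and
$h'(0)=\sqrt2$. The function $h$ is otherwise free, and it is still
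treated as unknown in recent work \cite{kn:CMR}.

Some further information is available. In Ref.~\cite{kn:Hat} evidence
was given that in the two-dimensional Type~0 theories the coupling is
the exponential of the super-Liouville superpotential. This is the
result closest to ours, and it anticipates the leading term of
Eq.~(\ref{eq:expansion}) below. In ten dimensions, four-point amplitudes
have been analyzed with particular prescriptions for expanding them
\cite{kn:Ga}. Some prescription is needed because, when the dilaton is
constant, an on-shell tachyon cannot have small momentum. The vertices
$T^{n}|G|^{2}$ and $m^{-2}T^{n-1}\nabla^{2}T\,|G|^{2}$ then give the
same amplitudes, as in the well-known ambiguity of the tachyon potential
\cite{kn:BT}.

Our starting point is that the tachyon equation of motion,
\begin{equation}
\label{eq:Teom}
\nabla^{2}T-2\nabla\phi\cdot\nabla T=V'(T)\, ,
\end{equation}
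contains the dilaton, whereas the RR term of Eq.~(\ref{eq:action}) does
not. A dilaton gradient therefore distinguishes the two vertices. We use
the exact critical background
\begin{equation}
\label{eq:background}
g_{\mu\nu}=\eta_{\mu\nu}\, ,\qquad \phi=q\cdot x\, ,\qquad q^{2}=0\, .
\end{equation}
A process with two RR fields of momenta $p_{1},p_{2}$ and $n$ tachyons
of momenta $k_{i}$, all complex, then obeys
\begin{equation}
\label{eq:shell}
p_{a}^{2}=0\, ,\qquad k_{i}^{2}+2i\,q\cdot k_{i}=-m^{2}\, ,\qquad
p_{1}+p_{2}+\sum_{i}k_{i}=0\, .
\end{equation}
These conditions can be met with $k_{i},p_{a}=O(\epsilon)$ and
$q=O(1/\epsilon)$, and rescaling the null vector $q$ is only a boost. We
call $\epsilon\rightarrow 0$ the low-energy limit. Lightlike tachyons in
linear dilaton backgrounds have been used to study the NSNS action in
Refs.~\cite{kn:HS,kn:Fr}, and exact solutions have been used to fix open
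string tachyon actions in Ref.~\cite{kn:LS}.

Our main goal is to show that the action (\ref{eq:action}) reproduces
the low-energy limit of these sphere amplitudes, for every $n$, if and
only if
\begin{equation}
\label{eq:main}
h'(T)\,V'(T)=m^{2}\,h(T)\, ,
\end{equation}
that is,
\begin{equation}
\label{eq:hclosed}
h(T)=\sqrt2\,T\,\exp\int_{0}^{T}\left(\frac{m^{2}}{V'(s)}
-\frac{1}{s}\right)ds\, .
\end{equation}
Until Section~\ref{sec:solutions}, all functions of the tachyon are
understood as power series.

When we admit higher-derivative terms, we will keep the property of
Eq.~(\ref{eq:action}) that the terms bilinear in $G$ do not contain the
dilaton. A condition of this kind is needed to define $h$ at all.
Without it one could add
$(\nabla^{2}T-2\nabla\phi\cdot\nabla T-V')\,T^{2j}|G|^{2}$ to the
Lagrangian, which changes $h$ and none of these amplitudes. We will
check that the condition is compatible with the amplitudes to all orders
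in $\ap$.

In Section~\ref{sec:exact} we sum the amplitudes into an RR kinetic
operator, Eq.~(\ref{eq:f}), derive the exact counterpart of
Eq.~(\ref{eq:MO}) and find the first $\ap$ correction. In
Section~\ref{sec:h} we compare with the effective actions and obtain
Eq.~(\ref{eq:main}). In Section~\ref{sec:solutions} we apply it to
solutions with a lightlike or constant tachyon.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The RR Sector in a Tachyon Background}
\label{sec:exact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We collect the external tachyons into a solution of the linearized
equation,
\begin{equation}
W(x)=\sum_{i=1}^{n}\mu_{i}\,e^{ik_{i}\cdot x}\, ,
\end{equation}
and write $k_{I}=\sum_{i\in I}k_{i}$ and
$W_{\mu\nu}=\partial_{\mu}\partial_{\nu}W$. Both in string theory and in
field theory, the amplitude $A_{n}$ is the coefficient of
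$\mu_{1}\cdots\mu_{n}$ with the integral over $x$ removed. We assume
$(p_{1}+k_{I})^{2}\neq0$ for all non-empty proper subsets $I$.

\subsection{The Sphere Amplitudes}

In the RR sector the worldsheet fields at a fixed time are
$X=x+Y(\sigma)$ and $\psi,\tilde\psi$, with
\begin{equation}
Y=i\sqrt{\frac{\ap}{2}}\sum_{l\neq0}
\frac{\alpha_{l}e^{il\sigma}+\tilde\alpha_{l}e^{-il\sigma}}{l}\, ,\qquad
\psi=\sum_{l}\psi_{l}e^{il\sigma}\, ,\qquad
\tilde\psi=\sum_{l}\tilde\psi_{l}e^{-il\sigma}\, ,
\end{equation}
$[\alpha^{\mu}_{l},\alpha^{\nu}_{-l}]=l\eta^{\mu\nu}$ and
$\{\psi^{\mu}_{l},\psi^{\nu}_{-l}\}=\eta^{\mu\nu}$. We assign momentum
$p$ to a state whose vertex operator contains $e^{(ip+q)\cdot X}$. The
shift is the usual factor $e^{\phi}$ between an RR vertex operator and
the field strength. The two shifts cancel the background charge of the
sphere, which gives the conservation law in Eq.~(\ref{eq:shell}).

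The shift also absorbs the linear dilaton term in the zero mode of each
supercurrent. Rescaled by $2/\sqrt{\ap}$, these zero modes are
\begin{equation}
Q=\sqrt2\,p\cdot\psi_{0}+\frac{2}{\sqrt{\ap}}\sum_{l\neq0}
\alpha_{-l}\cdot\psi_{l}
\end{equation}
and its right-moving counterpart $\tilde Q$. We work on level-matched
states, where $Q^{2}=\tilde Q^{2}=H_{0}\equiv p^{2}+4N/\ap$ at level
$N$. Following Ref.~\cite{kn:Wi}, we define
\begin{equation}
D=\tfrac{i}{2}(Q+i\tilde Q)\, ,\quad
D^{\dagger}=-\tfrac{i}{2}(Q-i\tilde Q)\, ,\quad
\theta=\tfrac{1}{\sqrt2}(\psi+i\tilde\psi)\, ,\quad
\iota=\tfrac{1}{\sqrt2}(\psi-i\tilde\psi)\, ,
\end{equation}
which satisfy
\begin{equation}
\label{eq:algebra}
D^{2}=D^{\dagger2}=0\, ,\qquad \{D,D^{\dagger}\}=H_{0}\, ,\qquad
[D,X]=\theta\, ,\qquad [D^{\dagger},X]=-\iota\, .
\end{equation}
The states of level zero are differential forms. The zero modes
$\theta_{0}^{\mu}$ and $\iota_{0}^{\mu}$ act on them as exterior and
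interior products, and $D,D^{\dagger}$ act as $d,d^{\dagger}$. The
diagonal GSO projection keeps the even or the odd forms, and an external
RR state is a field strength with $dG_{a}=d^{\dagger}G_{a}=0$.

With $\oint=\int d\sigma/2\pi$, the matter parts of the tachyon vertex
operators in the $(-1,-1)$ and $(0,0)$ pictures, averaged over the
string, are
\begin{equation}
\label{eq:vertices}
\cW=\oint :\!W(X)\!:\, ,\qquad
U=-i\{Q,[\tilde Q,\cW]\}
=2i\oint\psi^{\mu}\tilde\psi^{\nu}:\!W_{\mu\nu}(X)\!:\, .
\end{equation}
We denote their coefficients of $\mu_{i}$ by $\cW_{i}$ and $U_{i}$.

We use the standard prescription for sphere amplitudes \cite{kn:FMS}.
The RR states are placed at $z=0,\infty$ in the $(-\frac12,-\frac12)$
picture and the last tachyon at $z=1$ in the $(-1,-1)$ picture. The
other tachyons are integrated over the sphere in the $(0,0)$ picture.
The ghosts contribute a constant, and in each radial ordering the
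integrals give propagators, so that
\begin{equation}
\label{eq:An}
A_{n}=2\,\langle G_{2}|\,(1+UH_{0}^{-1})^{-1}\,\cW_{n}\,
(1+H_{0}^{-1}U)^{-1}\,|G_{1}\rangle\Big|_{\mu_{1}\cdots\mu_{n-1}}\, .
\end{equation}
Factorization on the RR poles relates the overall constant to the
constant multiplying each $U$, and the remaining freedom is the
normalization of $W$. In our convention a term
$-\frac12\langle G|\mathcal{O}|G\rangle$ in an action contributes
$\langle G_{2}|\mathcal{O}|G_{1}\rangle$ to the amplitude.

The vector $q$ does not appear in Eq.~(\ref{eq:An}). Its only effect is
to free the $k_{i}^{2}$ from the value $2/\ap$.

\subsection{The Exact Tachyon Coupling and its Duality Rules}

A superpotential deforms the supercharges by conjugation
\cite{kn:Wi,kn:Sch}. This suggests the action
$-\frac12\langle D\mathcal{C}|e^{2\cW}|D\mathcal{C}\rangle$ for a
potential $\mathcal{C}$ with components at all levels. We first
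eliminate its massive components, and in the next subsection we prove
that the result gives Eq.~(\ref{eq:An}).

Let $P$ project onto level zero. By Eq.~(\ref{eq:algebra}),
\begin{equation}
\Pi=(1-P)\frac{DD^{\dagger}}{H_{0}}\, ,\qquad
\Pi'=(1-P)\frac{D^{\dagger}D}{H_{0}}
\end{equation}
project onto the massive states in the images of $D$ and $D^{\dagger}$,
and $P+\Pi+\Pi'=1$. We define an operator $\ff[W]$ on forms by
\begin{equation}
\label{eq:cell}
e^{2\cW}(G+\xi)=\ff[W]\,G+\xi'\, ,\qquad
\xi\in{\rm Im}\,\Pi\, ,\quad \xi'\in{\rm Im}\,\Pi'\, .
\end{equation}
This has a unique solution as a power series in $W$. Setting
$E=e^{2\cW}-1$ and applying $\Pi$ gives $G+\xi=(1+\Pi E)^{-1}G$.
Applying $P$ then gives\footnote{For real $W$ this operator is
Hermitian. It is also real, because complex conjugation combined with
$\sigma\rightarrow-\sigma$ preserves $D$, $D^{\dagger}$ and $\cW$.}
\begin{equation}
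\label{eq:f}
\ff[W]=1+P\,E\,(1+\Pi E)^{-1}P\, .
\end{equation}

We have to check that the sums over oscillators converge. The term of
order $n$ in Eq.~(\ref{eq:f}) is a finite sum of products of $n$ factors
$\cW_{i}$, separated by $1$ or $\Pi$. Since the momenta are complex we
may take the metric to be Euclidean, so that the Fock space is positive.
For small momenta $\Pi$ is analytic and bounded uniformly in the level,
and it preserves the total number of oscillator quanta.

Now expand each $\cW_{i}$ in powers of $Y$, and consider the term of
degrees $s_{1},\ldots,s_{n}$, with sum $s$. No intermediate state has
more than $s$ quanta. Between such states, a normal-ordered monomial of
degree $s_{i}$ has norm at most $s^{s_{i}/2}$ times the $\ell^{2}$ norm
of its kernel. The operator $\oint:\!(k_{i}\cdot Y)^{s_{i}}\!:$ is a sum
of $2^{s_{i}}$ monomials, whose kernels have squared norm at most
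\begin{equation}
(\ap|k_{i}|^{2})^{s_{i}}\oint
\left|\log|2\sin\tfrac{\sigma}{2}|\right|^{s_{i}}
\leq(c\,\ap|k_{i}|^{2})^{s_{i}}\,s_{i}!\, ,
\end{equation}
with $c$ a numerical constant. Including the Taylor factors $1/s_{i}!$
and using $s^{s_{i}}/s_{i}!\leq e^{s}$, the term is bounded by a
constant times $(4c\,e^{n}\ap\max_{i}|k_{i}|^{2})^{s/2}$. The expansion
therefore converges absolutely for small momenta. Each order of $\ff[W]$
is analytic at zero momentum, which means that $\ff[W]$ has a local
derivative expansion.

The two symmetries used in Ref.~\cite{kn:MO} act simply on $\ff$. If
nothing depends on $x^{9}$, then $\tilde\psi_{0}^{9}$ anticommutes with
$D$ and $D^{\dagger}$ and commutes with $\cW$, so it commutes with
$\ff$. This operator is proportional to
$\theta_{0}^{9}-\iota_{0}^{9}$, the T-duality map between the 0A and 0B
field strengths.

The operator $\mathsf{S}=(-)^{f_{L}}$ reverses $\psi$. It exchanges
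$\theta$ with $-\iota$, so on forms it is the Hodge star up to signs. It
commutes with $\cW$ and exchanges $\Pi$ with $\Pi'$. Multiplying
Eq.~(\ref{eq:cell}) by $\mathsf{S}e^{-2\cW}$ gives the same equation for
$-W$, with $G$ and $\ff G$ replaced by $\mathsf{S}\ff G$ and
$\mathsf{S}G$. By uniqueness,
\begin{equation}
\label{eq:duality}
\ff[-W]=\mathsf{S}\,\ff[W]^{-1}\,\mathsf{S}\, .
\end{equation}
This is the form that Eq.~(\ref{eq:MO}) takes to all orders in
$\ap$.\footnote{Eqs.~(\ref{eq:f}) and (\ref{eq:duality}) are modelled on
the effective conductivity of a composite medium and on Keller's duality
for it \cite{kn:Ke}.}

\subsection{Equivalence with the Sphere Amplitudes}

We now show that, for small momenta, the tree amplitudes of
\begin{equation}
\label{eq:SRR}
S_{RR}=-\tfrac12\langle dC|\,\ff[W]\,|dC\rangle
\end{equation}
are the string amplitudes (\ref{eq:An}). To justify the operator
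algebra, we first multiply the $l$-th mode of $Y$ in $\cW$ by
$\rho^{|l|}$, with $0<\rho<1$. All sums over levels then converge
geometrically.

Let $|G\rangle=|G_{1}\rangle+O(W)$ be the perturbative solution of
$dG=0$, $d^{\dagger}\ff G=0$ in the background of the first $n-1$
tachyons, and let $\langle G'|=\langle G_{2}|+O(W)$ solve the transposed
equations. Cutting each diagram at the vertex that contains the last
tachyon, we see that the amplitude of Eq.~(\ref{eq:SRR}) is the
coefficient of $\mu_{1}\cdots\mu_{n-1}$ in
\begin{equation}
\label{eq:cut}
\langle G'|\frac{\partial\ff}{\partial\mu_{n}}|G\rangle
=\langle G'|(1+E\Pi)^{-1}\frac{\partial E}{\partial\mu_{n}}
(1+\Pi E)^{-1}|G\rangle
=2\langle F'|\cW_{n}|F\rangle\, .
\end{equation}
Here $|F\rangle=e^{\cW}(1+\Pi E)^{-1}|G\rangle$ and
$\langle F'|=\langle G'|(1+E\Pi)^{-1}e^{\cW}$, and we have used that the
$\cW_{i}$ commute.

By Eq.~(\ref{eq:cell}) and the equations for $G$, we have $D(G+\xi)=0$
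and $D^{\dagger}e^{2\cW}(G+\xi)=0$. Thus $|F\rangle$ is annihilated by
\begin{equation}
e^{\cW}De^{-\cW}=D-[D,\cW]\qquad\mbox{and}\qquad
e^{-\cW}D^{\dagger}e^{\cW}=D^{\dagger}+[D^{\dagger},\cW]\, ,
\end{equation}
and so is $\langle F'|$, by transposition. The anticommutator of these
two operators is $H_{0}+U+K$, where $U=-i\{Q,[\tilde Q,\cW]\}$ and
\begin{equation}
K=\oint\!\!\oint\sum_{l}\rho^{2|l|}e^{il(\sigma-\sigma')}
:\!\partial_{\mu}W(\sigma)\!:\;:\!\partial^{\mu}W(\sigma')\!:\, .
\end{equation}
Since $H_{0}$ is invertible at every intermediate momentum, it follows
that
\begin{equation}
|F\rangle=\left(1+H_{0}^{-1}(U+K)\right)^{-1}|G_{1}\rangle\, ,
\end{equation}
and similarly for $\langle F'|$. Eq.~(\ref{eq:cut}) is therefore
Eq.~(\ref{eq:An}) with $U$ replaced by the regulated $U+K$.

It remains to take $\rho\rightarrow1$. The vertices of $\ff$ converge,
because the bound of the previous subsection is uniform in $\rho$. On
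the other side, $K$ is a contact term of the kind that vanishes by
analytic continuation \cite{kn:GS}. To see this, take small momenta with
${\rm Re}\,k_{i}\cdot k_{j}>0$ for $i\neq j$, and write the propagators
as worldsheet integrals again. Long tubes give the explicit massless
poles plus exponentially decaying terms, so only collisions of vertices
need attention.

For $|z_{i}|\leq|z_{j}|$ put $w_{ij}=1-\rho^{2}z_{i}/z_{j}$. The bosons
give the bounded factor $\prod|w_{ij}|^{\ap k_{i}\cdot k_{j}}$. Each
Wick contraction of the left-moving fermions has simple poles $1/w_{ij}$
on a set of disjoint pairs, and the same holds for the right-movers.
Using $2|ab|\leq|a|^{2}+|b|^{2}$ for these two factors, together with
$|w_{ij}|\geq\frac12|1-z_{i}/z_{j}|$, we bound the integrand by a sum of
products, over disjoint pairs, of
\begin{equation}
|1-z_{i}/z_{j}|^{\ap{\rm Re}\,k_{i}\cdot k_{j}-2}\, .
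\end{equation}
This bound is integrable and independent of $\rho$. By dominated
convergence the terms without $K$ tend to the string amplitude.

An insertion of $K$ contains no fermions. It is bounded by the average
of $|1-\rho^{2}e^{i\sigma}|^{\ap{\rm Re}\,k_{i}\cdot k_{j}}$ against the
Poisson kernel $\sum_{l}\rho^{2|l|}e^{il\sigma}$, which tends to zero.
The two amplitudes thus agree on an open set of small momenta, and by
analytic continuation they agree for all small momenta.

\subsection{The Expansion in $\ap$}

We can expand $\ff$ in derivatives while keeping all orders in $W$.
Write $\cW=W(x)+Z$. Since $\oint Y=0$, we have $Z=Z_{2}+Z_{3}+\ldots$,
where $Z_{s}$ has $s$ derivatives. With $\alpha_{l}=\sqrt{l}\,a_{l}$,
\begin{equation}
\label{eq:Z2}
Z_{2}=\sum_{l>0}\frac{\ap}{2l}W_{\mu\nu}\left(
a_{l}^{\dagger\mu}a_{l}^{\nu}+\tilde a_{l}^{\dagger\mu}\tilde a_{l}^{\nu}
-a_{l}^{\dagger\mu}\tilde a_{l}^{\dagger\nu}
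-a_{l}^{\mu}\tilde a_{l}^{\nu}\right) .
\end{equation}
Multiplying Eq.~(\ref{eq:cell}) by $e^{-W(x)}$ shows that
$e^{-W}\ff e^{-W}$ is given by Eq.~(\ref{eq:f}) with $\cW$, $D$ and
$D^{\dagger}$ replaced by $Z$, $D_{W}=e^{W}De^{-W}$ and
$D_{W}^{\dagger}=e^{-W}D^{\dagger}e^{W}$. The conjugation only changes
the zero-mode parts, which become $d_{W}=e^{W}de^{-W}$ and
$d_{W}^{\dagger}=e^{-W}d^{\dagger}e^{W}$. The projector $\Pi$ becomes
$\frac12(1-P+J)$, with
\begin{equation}
J=(1-P)\,\frac{[D_{W},D_{W}^{\dagger}]}
{\{d_{W},d_{W}^{\dagger}\}+4N/\ap}\, .
\end{equation}
Expanding $E-E\Pi E+E\Pi E\Pi E$ and using $PZP=0$, we get
\begin{equation}
e^{-W}\ff e^{-W}=1+P\left(-2ZJZ-\tfrac23Z^{3}+2ZJZJZ\right)P+O(Z^{4})\, .
\end{equation}
The omitted terms have at least eight derivatives, and Lorentz
invariance excludes odd numbers of derivatives.

In the first term, $J$ stands between states without fermionic
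oscillators. Every part of $[D_{W},D_{W}^{\dagger}]$ other than
$[d_{W},d_{W}^{\dagger}]$ is odd in the left- or right-moving fermionic
oscillators and drops out. This term therefore starts at six
derivatives, as do the other two. To that order, Eq.~(\ref{eq:Z2}) gives
\begin{equation}
\begin{array}{rcl}
PZJZP&=&{\displaystyle\sum_{l>0}\Big(\frac{\ap}{2l}\Big)^{2}\frac{\ap}{4l}}\,
W_{\mu\nu}[d_{W},d_{W}^{\dagger}]W^{\mu\nu}\, ,\\[4mm]
PZ^{3}P&=&{\displaystyle2\sum_{l>0}\Big(\frac{\ap}{2l}\Big)^{3}}\,
W_{\mu}{}^{\nu}W_{\nu}{}^{\rho}W_{\rho}{}^{\mu}\, .
\end{array}
\end{equation}
In the last term we only need $J$ at zero derivatives, where it turns
$a_{l}^{\dagger}\tilde a_{l}^{\dagger}|0\rangle$ into a multiple of
$\psi_{-l}\tilde\psi_{-l}|0\rangle$. The middle $Z_{2}$ has no matrix
elements between such states, so this term does not contribute. We
obtain
\begin{equation}
\label{eq:expansion}
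\ff[W]=e^{W}\left\{1-\zeta(3)\,\alpha^{\prime3}\left(
\tfrac18W_{\mu\nu}[d_{W},d_{W}^{\dagger}]W^{\mu\nu}
+\tfrac16W_{\mu}{}^{\nu}W_{\nu}{}^{\rho}W_{\rho}{}^{\mu}\right)
+O(\alpha^{\prime4})\right\}e^{W} .
\end{equation}
The term without derivatives is exactly $e^{2W}$, and there are no
corrections of order $\ap$ or $\alpha^{\prime2}$.

Let $\tau^{\mu\nu}=\theta_{0}^{(\mu}\iota_{0}^{\nu)}
-\frac12\eta^{\mu\nu}$, so that $\langle G,\tau^{\mu\nu}G\rangle$ is the
RR energy-momentum tensor. Up to terms proportional to the lowest-order
RR equation of motion, the Lagrangian of Eq.~(\ref{eq:SRR}) is, through
order $\alpha^{\prime3}$,
\begin{equation}
\label{eq:L3}
-\tfrac12e^{2W}\left\{|G|^{2}-\zeta(3)\,\alpha^{\prime3}\left(
\tfrac14\partial_{\rho}W_{\mu\nu}\partial_{\sigma}W^{\mu\nu}
\langle G,\tau^{\rho\sigma}G\rangle
+\tfrac16W_{\mu}{}^{\nu}W_{\nu}{}^{\rho}W_{\rho}{}^{\mu}|G|^{2}
\right)\right\} .
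\end{equation}

The case $n=2$ provides a check. Only the fermion zero modes contribute
to Eq.~(\ref{eq:An}), and the remaining integral is
$\int d^{2}z\,|z|^{2y_{1}-2}|1-z|^{2y_{3}}$, where
$y_{1,2}=\frac{\ap}{4}(p_{1}+k_{1,2})^{2}$ and
$y_{3}=\frac{\ap}{2}k_{1}\cdot k_{2}$ add up to zero. With
$\tau_{12}=k_{1\mu}k_{2\nu}\langle G_{2}|\tau^{\mu\nu}|G_{1}\rangle$ the
result is
\begin{equation}
\label{eq:A2}
A_{2}=\ap\tau_{12}\left(\frac{1}{y_{1}}+\frac{1}{y_{2}}\right)
\prod_{j=1}^{3}\frac{\Gamma(1+y_{j})}{\Gamma(1-y_{j})}
=\ap\tau_{12}\left(\frac{1}{y_{1}}+\frac{1}{y_{2}}
+2\zeta(3)\,y_{3}^{2}+\ldots\right) .
\end{equation}
The contact term obtained from Eq.~(\ref{eq:L3}) is
$\frac12\zeta(3)\alpha^{\prime3}(k_{1}\cdot k_{2})^{2}\tau_{12}$, in
agreement with this.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Type~0 Actions and the Function $h$}
\label{sec:h}
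%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We cannot read $h$ directly from Eq.~(\ref{eq:expansion}), because $W$
solves the linearized equation and $\ff[W]$ already includes all NSNS
exchanges. To compute $A_{n}$ from a covariant action, one solves the
NSNS equations with $T=\sqrt2\,W+O(W^{3})$ and evaluates the terms
bilinear in $G$ on that solution. The factor $\sqrt2$ follows from
$A_{1}=2\langle G_{2}|G_{1}\rangle$ and $h'(0)=\sqrt2$.

\subsection{The Two-Derivative Actions}
\label{sec:sufficient}

We first show that Eq.~(\ref{eq:main}) is sufficient. The NSNS equations
of the action (\ref{eq:action}) include Eq.~(\ref{eq:Teom}) and
$R_{\mu\nu}+2\nabla_{\mu}\nabla_{\nu}\phi
=\frac12\partial_{\mu}T\partial_{\nu}T$. We impose a gauge of DeTurck
type \cite{kn:DT},
\begin{equation}
g^{\rho\sigma}\Gamma^{\lambda}_{\rho\sigma}+2\nabla^{\lambda}\phi
=2q^{\lambda}\, ,
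\end{equation}
in which the dilaton drops out of these two equations:
\begin{equation}
\label{eq:gauged}
\begin{array}{rcl}
(g^{\rho\sigma}\partial_{\rho}\partial_{\sigma}-2q\cdot\partial)\,g_{\mu\nu}
&=&-\partial_{\mu}T\partial_{\nu}T+\mathcal{Q}_{\mu\nu}\, ,\\[2mm]
(g^{\rho\sigma}\partial_{\rho}\partial_{\sigma}-2q\cdot\partial)\,T
&=&V'(T)\, .
\end{array}
\end{equation}
Here $\mathcal{Q}_{\mu\nu}$ is quadratic in $\partial g$ and does not
contain $q$.

To reach this gauge, and to solve Eq.~(\ref{eq:gauged}) order by order,
we have to invert $\Delta=\partial^{2}-2q\cdot\partial$ and
$\Delta-m^{2}$ on $e^{ik_{I}\cdot x}$ with $|I|\geq2$. By
Eq.~(\ref{eq:shell}),
\begin{equation}
\label{eq:Delta}
\Delta\,e^{ik_{I}\cdot x}=\Big(|I|\,m^{2}
-2\sum_{i<j\in I}k_{i}\cdot k_{j}\Big)e^{ik_{I}\cdot x}\, .
\end{equation}
Both inverses are independent of $q$ and analytic at zero momentum. By
induction on the order in $W$, the solution is a local, Lorentz-covariant
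derivative expansion in $W$ that does not contain $q$. Every source term
for the metric carries derivatives, so
\begin{equation}
\label{eq:flow}
g_{\mu\nu}=\eta_{\mu\nu}+O(\partial^{2})\, ,\qquad
T=t(W)+O(\partial^{2})\, ,\qquad m^{2}\,W\,t'(W)=V'(t(W))\, .
\end{equation}
The last equation determines the series $t=\sqrt2\,W+\ldots$ uniquely.
It is an instance of the known relation between null dilaton gradients
and first-order flows \cite{kn:Ts,kn:HS}.

On this solution the RR Lagrangian is $-\frac12e^{h(t(W))}|G|^{2}$ plus
terms with more derivatives. With $G_{1},G_{2}$ held fixed, the first
term gives amplitudes of order $\epsilon^{0}$ and the others give
$O(\epsilon^{2})$. By Eq.~(\ref{eq:expansion}), the low-energy limit of
every $A_{n}$ is reproduced if
\begin{equation}
\label{eq:ht}
h(t(W))=2W\, .
\end{equation}
This is equivalent to Eq.~(\ref{eq:main}). Indeed, Eq.~(\ref{eq:flow})
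gives $m^{2}W\partial_{W}h(t(W))=h'V'$, so Eq.~(\ref{eq:main}) says that
$h(t(W))$ is linear in $W$, and its slope is $\sqrt2\,h'(0)=2$.

The normalization can be checked independently. At second order,
Eq.~(\ref{eq:gauged}) gives
$\delta g_{\mu\nu}=-\ap k_{1(\mu}k_{2\nu)}/(1+y_{3})$, which contributes
$\ap\tau_{12}/(1+y_{3})$ to $A_{2}$. This is precisely the pole of
Eq.~(\ref{eq:A2}) at $y_{3}=-1$.

Once Eq.~(\ref{eq:main}) holds, the agreement can be extended to all
orders in $\ap$ without putting the dilaton in the RR terms. Suppose that
these terms, evaluated on the solution, agree with Eq.~(\ref{eq:SRR})
below order $W^{n}$. The difference at order $W^{n}$ is a
Lorentz-invariant derivative expansion, bilinear in $G$, with no $q$ and
no term without derivatives. Replacing $W$, $\eta$ and $\partial$ in it
by $T/\sqrt2$, $g$ and $\nabla$ gives covariant higher-derivative terms
that remove the difference and leave $h$ and the lower orders unchanged.
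This completes the induction.

For instance, if $V$ is quadratic, then $T=\sqrt2\,W+O(\partial^{4})$ and
$g_{\mu\nu}=\eta_{\mu\nu}+\frac{\ap}{4}\partial_{\mu}T\partial_{\nu}T
+O(\partial^{4})$. All the $A_{n}$ are then reproduced through order
$\ap$ by the RR Lagrangian
\begin{equation}
-\tfrac12\,e^{\sqrt2\,T}\left(|G|^{2}+\tfrac{\ap}{4}\,
\partial_{\mu}T\partial_{\nu}T\,\langle G,\tau^{\mu\nu}G\rangle\right) .
\end{equation}

\subsection{Uniqueness and Higher-Derivative Actions}

We now show that Eq.~(\ref{eq:ht}) is also necessary. We do so for a
larger class of actions, because NSNS terms containing powers of
$\ap\nabla\phi\cdot\nabla T$ are not suppressed in the low-energy limit.

Let the NSNS action be any covariant action for which the perturbative
solution generated by $W$ can be chosen Lorentz covariant, with $q$
treated as a vector, and regular where all $k_{i}\cdot k_{j}$ vanish. We
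have just seen that this holds for Eq.~(\ref{eq:action}). More generally
no string pole lies at these momenta, since by Eq.~(\ref{eq:Delta}) the
mass squared in the channel $I$ is $|I|m^{2}<m^{2}$. Let the terms
bilinear in $G$ be $-\frac12e^{h(T)}|G|^{2}$ plus arbitrary covariant
terms with more derivatives and no dilaton.

Choose null vectors $k,\ell,p$ with
\begin{equation}
k\cdot\ell=k\cdot p=q\cdot\ell=0\, ,\qquad 2i\,q\cdot k=-m^{2}\, ,\qquad
p\cdot\ell\neq0\, ,
\end{equation}
and $q\cdot p$ generic. Set $k_{i}=k+\lambda_{i}\ell$, $p_{1}=p$ and
$p_{2}=-p-nk$, where the $\lambda_{i}$ add up to zero and no non-empty
proper subset of them does. Then Eq.~(\ref{eq:shell}) holds, all
$k_{i}\cdot k_{j}$ vanish, and no RR propagator is singular. These
properties are preserved by
$(k_{i},p_{a},q)\rightarrow(\epsilon k_{i},\epsilon p_{a},q/\epsilon)$.

We will need two choices of polarization of degree $r$. First take
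$G_{a}=p_{a}\wedge\omega$, with $\omega$ non-null and orthogonal to
$q,p_{1},p_{2}$, which is possible for $r=2,3$. Then
\begin{equation}
\label{eq:pol1}
q_{\mu}q_{\nu}\langle G_{2}|\tau^{\mu\nu}|G_{1}\rangle
=(q\cdot p_{1})(q\cdot p_{2})\,\omega\cdot\omega\neq0\, .
\end{equation}
Second, choose $\bar p_{a}$ with $\bar p_{a}\cdot p_{b}=\delta_{ab}$ and
$\bar p_{a}\cdot\bar p_{b}=0$, and take
$G_{1}=p_{1}\wedge\bar p_{2}\wedge\omega$ and
$G_{2}=p_{2}\wedge\bar p_{1}\wedge\omega$, with $\omega$ a non-null form
in the six remaining directions. This is possible for $2\leq r\leq8$ and
gives
\begin{equation}
\label{eq:pol2}
\langle G_{2}|G_{1}\rangle=-\omega\cdot\omega\neq0\, .
\end{equation}

In the NSNS solution, the coefficient of $e^{ik_{I}\cdot x}$ is a tensor
built from $\eta$, $q$ and the $k_{i}$, symmetric in the $k_{i}$ with
$i\in I$. All scalar products of these vectors are fixed constants.
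Whatever the action, the solution must then be $T=t(W)$,
$\phi=q\cdot x+\chi(W)$ and
\begin{equation}
\label{eq:metric}
g_{\mu\nu}=a(W)\eta_{\mu\nu}+b(W)q_{\mu}q_{\nu}
+q_{(\mu}\partial_{\nu)}c(W)
+e_{1}(W)\partial_{\mu}W\partial_{\nu}W+e_{2}(W)W_{\mu\nu}\, ,
\end{equation}
for some power series. We remove $c$ order by order with diffeomorphisms
generated by $W^{j}q^{\mu}$, which preserve this form, and we define $t$
in that gauge. For the action (\ref{eq:action}), the solution of
Section~\ref{sec:sufficient} is already in this gauge.

Suppose now that the action reproduces the low-energy limit of all the
$A_{n}$. Suppose also that $a=1$, $b=0$ and $h(t(W))=2W$ hold below
order $W^{n}$, and let $a_{n}$, $b_{n}$ and $h_{n}$ be the deviations at
that order. The terms $e_{1},e_{2}$ and the extra derivatives in the RR
vertices come with positive powers of $\epsilon$. This is where we use
the absence of the dilaton from those vertices.

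The only contribution of order $\epsilon^{-2}$ to $A_{n}$ is then
$-n!\,b_{n}\,q_{\mu}q_{\nu}\langle G_{2}|\tau^{\mu\nu}|G_{1}\rangle$. The
string amplitude is finite as $\epsilon\rightarrow0$, so
Eq.~(\ref{eq:pol1}) gives $b_{n}=0$. At order $\epsilon^{0}$ the
amplitude then differs from that of $-\frac12e^{2W}|G|^{2}$, which is the
string result, by
\begin{equation}
n!\,\big(h_{n}+(5-r)\,a_{n}\big)\,\langle G_{2}|G_{1}\rangle\, .
\end{equation}
By Eq.~(\ref{eq:pol2}) the bracket must vanish for $r=3,5,7$ in Type~0B
and for $r=2,4,6,8$ in Type~0A. Hence $a_{n}=h_{n}=0$, and
Eq.~(\ref{eq:ht}) follows by induction. For the action
(\ref{eq:action}) this completes the derivation of Eq.~(\ref{eq:main}).

For a general action the result can be stated covariantly. Take a single
lightlike mode $W=\mu e^{ik\cdot x}$. The metric (\ref{eq:metric}) then
differs from $\eta_{\mu\nu}$ by a multiple of $k_{\mu}k_{\nu}$, so
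$-2\nabla\phi\cdot\nabla W=m^{2}W$. On this solution the tachyon obeys
an equation $-2\nabla\phi\cdot\nabla T=\beta(T)$, where
$\beta(t(W))=m^{2}Wt'(W)$ is fixed by the NSNS action alone.
Eq.~(\ref{eq:ht}) becomes
\begin{equation}
\label{eq:beta}
h'(T)\,\beta(T)=m^{2}\,h(T)\, .
\end{equation}
Higher-derivative terms thus enter only through their contribution to
$\beta-V'$, and they leave no freedom in $h$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Type~0 Solutions with Lightlike or Constant Tachyon}
\label{sec:solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We return to the action (\ref{eq:action}). By Eq.~(\ref{eq:main}), the
couplings are $f_{\pm}=e^{\pm\sqrt2\,T}$ if and only if $V$ is
quadratic. For the potential
$V=\frac12m^{2}T^{2}-4c_{1}T^{4}$ of Refs.~\cite{kn:KT,kn:MO},
Eq.~(\ref{eq:hclosed}) gives
\begin{equation}
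\label{eq:quartic}
f_{\pm}(T)=\exp\left(\pm\frac{\sqrt2\,T}{\sqrt{1+8c_{1}\ap T^{2}}}\right) .
\end{equation}

The meaning of Eq.~(\ref{eq:main}) is clearest on lightlike condensates
of the kind studied in Ref.~\cite{kn:HS}. Let $u$ be a linear null
coordinate with $q\cdot\partial u=1/\ap$, and let a dot denote $d/du$.
For any $V$, the NSNS equations are solved by
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}\, ,\qquad \phi=q\cdot x+\chi(u)\, ,\qquad
\dot T=\frac{V'(T)}{m^{2}}\, ,\qquad \dot\chi=\frac{V(T)}{4m^{2}}\, .
\end{equation}
The last two relations are the tachyon and dilaton equations. They imply
the only non-trivial Einstein equation, $\ddot\chi=\frac14\dot T^{2}$.
Along this solution Eq.~(\ref{eq:main}) reads $\dot h=h$, so that
\begin{equation}
f_{\pm}=\exp\left(\pm2\mu\,e^{u}\right)
\end{equation}
for every potential.

In Ref.~\cite{kn:MO}, Type~II solutions were embedded in Type~0 by
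placing the tachyon at a minimum $T_{0}$ of $V$ where $h'$ is finite,
and the case $h'(T_{0})=0$ was noted to need no pairing of the charges.
We can now test these assumptions. Suppose that $V$ and $h$ are
real-analytic on an interval around the origin, so that
Eq.~(\ref{eq:main}) holds throughout it, and suppose that $V'$ has a
first positive zero $T_{0}$ there. On $(0,T_{0})$ we have
$h'=(m^{2}/V')h$ with $m^{2}/V'>0$, so $h$ is positive and increasing.
But Eq.~(\ref{eq:main}) requires $h(T_{0})=0$, which is a contradiction.

On such an interval, therefore, the only critical point of $V$ is the
maximum at $T=0$, and $h'$ never vanishes. The embedding of
Ref.~\cite{kn:MO} is available only at $T=0$, and the constraint that
pairs the $+$ and $-$ fluxes cannot be avoided. Constant tachyons held
at $V'\neq0$ by RR flux are not affected by this argument.

If $V$ is analytic up to and including a first positive critical point
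$T_{0}$, the integral in Eq.~(\ref{eq:hclosed}) diverges there. For a
non-degenerate minimum,
\begin{equation}
h(T)\sim{\rm const}\cdot(T_{0}-T)^{-2/(\ap V''(T_{0}))}\, .
\end{equation}
Thus $f_{+}\rightarrow\infty$ and $f_{-}\rightarrow0$. This is
compatible with the proposal that one RR sector disappears at the end of
tachyon condensation \cite{kn:BDV}, although it does not establish it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have summed the Type~0A and 0B sphere amplitudes with two RR fields
and any number of tachyons into the kinetic operator (\ref{eq:f}). It is
T-duality invariant, it obeys the duality relation (\ref{eq:duality}) to
all orders in $\ap$, and it first differs from $e^{2W}$ at order
$\zeta(3)\alpha^{\prime3}$.

These amplitudes fix the odd function that T-duality leaves free. In the
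two-derivative actions it is the solution of $h'V'=m^{2}h$, and with
higher derivatives it is the solution of Eq.~(\ref{eq:beta}). In both
cases $h$ is the tachyon variable that grows exactly exponentially along
a lightlike condensate.

The amplitudes do not fix $V$ itself, since the construction of
Section~\ref{sec:sufficient} works for any potential. Our results are at
tree level and bilinear in the RR fields, and we have built the
dilaton-free higher-derivative terms only as far as they are probed by
external tachyons. It would be interesting to include external gravitons
and Kalb-Ramond fields by deforming $D$ and $D^{\dagger}$ in the same
way.

\end{document}
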